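\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Torpid Mixing\\ for Colorings of the Discrete Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galvin and Randall proved that in high dimension, local Markov chains on the
proper $3$-colorings of the torus $T_{L,d}$ need time essentially exponential
in $L^{d-1}$ to mix. We give a short proof of their theorem that uses no
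approximation of cutsets, no shift transformation and no flow. The same
argument gives a better bound and works for any number $q\ge3$ of colors: if
$\rho<1/\lceil q/2\rceil$ and $d$ is large, then for all even $L\ge4$, a chain
that preserves the uniform distribution and recolors at most $\rho L^d$
vertices per step has mixing time at least $\exp\{cL^{d-1}/d^3\}$. We count the
colorings of one unit cube, carry the count to the torus by reflections, and
finish with a Peierls argument in two dimensions.
\end{abstract}

\section{Introduction}

A proper $q$-coloring of a graph assigns a color from $[q]=\{0,\dots,q-1\}$ to
each vertex so that no edge is monochromatic. The usual way to sample one
uniformly is to run a Markov chain that changes few colors at a time, such as
Glauber dynamics, which changes one. This is efficient when $q$ is large
compared with the maximum degree \cite{Jerrum}. With few colors on a
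high-dimensional lattice there is an obstruction. A typical coloring divides
the colors between the even and the odd vertices, and to pass from one division
to another a local chain must create a large and improbable interface.

For $q=3$ this was made rigorous by Galvin \cite{GalvinCube} on the Hamming
cube and by Galvin and Randall \cite{GR} on even tori of arbitrary side length.
The full account is by Galvin, Kahn, Randall and Sorkin \cite{GKRS}, and
related rigidity theorems are due to Peled \cite{Peled} and to Feldheim and
Peled \cite{FP}. For general $q$, Engbers and Galvin \cite{EG} described the
typical colorings of tori of fixed side length, and Jenssen and Keevash
\cite{JK} proved torpid mixing on those tori. Peled and Spinka \cite{PS}
established long-range order on $\Z^d$; see \cite{PR} for a remark on its
bearing on mixing. The proofs that allow unbounded side length rest on a
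delicate analysis of contours in $d$ dimensions. Our purpose is to show that
torpid mixing can be proved without one.

\subsection{Results}

Let $T_{L,d}$ be the nearest-neighbor graph on $V=(\Z/L\Z)^d$, let $\cC_q$ be
its set of proper $q$-colorings, and let $\pi$ be the uniform distribution on
$\cC_q$. A Markov chain $\cM$ on $\cC_q$ is \emph{$\rho$-local} if no
transition changes more than $\rho L^d$ colors. Its mixing time is denoted by
$\tau_\cM$, and $H$ is the binary entropy function. The following is the main
theorem of \cite{GR}; it applies in particular to Glauber dynamics.

\begin{thm}[Galvin and Randall]\label{thm-GR}
Let $\rho>0$ and $H(\rho)+\rho<1$. For $d\ge d_0(\rho)$ and even $L\ge4$, every
$\rho$-local chain $\cM$ on $\cC_3$ with stationary distribution $\pi$ has
\[
\tau_\cM\ge\exp\left\{\frac{L^{d-1}}{d^4\log^2L}\right\}.
\]
\end{thm}

Our proof is no longer for $q$ colors than for three, so we give it in general.

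\begin{thm}\label{thm-mixing}
Let $q\ge3$ and $0<\rho<1/\lceil q/2\rceil$. There are $c,d_0>0$, depending
only on $q$ and $\rho$, such that for $d\ge d_0$ and even $L\ge4$, every
$\rho$-local chain $\cM$ on $\cC_q$ with stationary distribution $\pi$ has
\[
\tau_\cM\ge\exp\left\{\frac{cL^{d-1}}{d^3}\right\}.
\]
\end{thm}

This contains Theorem~\ref{thm-GR}. Indeed, concavity gives
$H(\rho)\ge2(1-\rho)$ on $[1/2,1]$, so $H(\rho)+\rho<1$ forces $\rho<1/2$; and
$c/d^3\ge1/(d^4\log^2L)$ once $d\ge1/c$. For $q>3$ and $L\ge4$ it gives the
lower bound predicted in \cite[Conjecture 1.5]{GKRS}.

\subsection{Techniques}

We use the bottleneck of \cite{GR}, namely the colorings in which color $0$ is
about equally frequent on the two sublattices. In \cite{GR,GKRS} its measure is
bounded by shifting a coloring inside each of a family of cutsets. That
argument needs the structure theory of cutsets in the torus from \cite{Galvin},
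as well as the approximation lemma and flow estimates of Galvin and Kahn
\cite{GK}. We use none of these.

Instead we prove an estimate on a small graph and transfer it to the large one
by the chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}
(see also \cite{Biskup}). This plan comes from Hadas and Peled \cite{HP}, whose
work is the closest to ours in method. They deduced phase coexistence for the
hard-core model on $\Z^d$ from an entropy bound on the torus of side $6$, and
expected the transfer to extend to other models.

Three choices make the plan short here and uniform in $L$. First, our small
graph is the unit cube $\{0,1\}^d$. It tiles every even torus, and it expands
well enough for a crude count to suffice. Second, although that count assigns a
disordered cube a cost of only about $d^{-2/3}$, nearby cubes overlap so much
that every point of an interface has about $d$ disordered cubes next to it.
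Third, we look at the interface only within two-dimensional planes, where
contours are easy to count.

Besides H\"older's inequality and the Chernoff--Hoeffding bounds, we quote just
two general inequalities: Finner's form of H\"older's inequality, and vertex
isoperimetry in the cube. Both are stated in Section~\ref{sec-lemma}.

\section{Partitioning the state space}

Fix $q$ and $\rho$ as in Theorem~\ref{thm-mixing}, and write $n=L^d$.
Throughout, $L\ge4$ is even and $d$ is sufficiently large in terms of $q$ and
$\rho$. Asymptotic notation refers to $d\to\infty$, and all constants depend
only on $q$ and $\rho$. The mixing time $\tau_\cM$ is the least $t_0$ such
that, for all $t>t_0$ and every starting state, the law of the chain at time
$t$ is within $1/e$ of $\pi$ in total variation. It is infinite if there is no
such $t_0$.

Let $\cE$ and $\cO$ be the sets of vertices with even and odd coordinate sum.
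Given a coloring $\chi$, define the \emph{bias} of a set $U\subseteq V$ by
\[
b(U)=\frac{2}{|U|}\Bigl(|\chi^{-1}(0)\cap U\cap\cE|-|\chi^{-1}(0)\cap U\cap\cO|\Bigr).
\]
We use this only when half of $U$ is even, so that $|b(U)|\le1$. Split $\cC_q$
into $\cC^+$, $\cC^-$ and the set $\cC^{\rm bal}$ of \emph{balanced} colorings,
according to whether $b(V)>\rho$, $b(V)<-\rho$ or $|b(V)|\le\rho$.

We recall the conductance argument, as used in \cite{DFJ,GR}. Suppose that
$\beta=\pi(\cC^{\rm bal})\le1/3$. A unit translation exchanges $\cC^+$ and
$\cC^-$, so $1/3\le\pi(\cC^+)\le1/2$. Start $\cM$ from $\pi$ conditioned on
$\cC^+$. By stationarity its law is at most $3\pi$ at all times. A step changes
$b(V)$ by at most $2\rho$, so the chain can leave $\cC^+$ only by entering
$\cC^{\rm bal}$. It is therefore outside $\cC^+$ at time $t$ with probability
at most $3t\beta$. For $t>\tau_\cM$ this probability is at least
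$1/2-1/e>1/8$. Hence $\tau_\cM+1\ge1/(24\beta)$, and Theorem~\ref{thm-mixing}
reduces to the next statement.

\begin{thm}\label{thm-main}
$\pi(\cC^{\rm bal})\le\exp\{-\Omega(L^{d-1}/d^3)\}$.
\end{thm}

\section{Proof of Theorem \ref{thm-main}}

\subsection{Setup and overview}

Fix $\eps>0$ so that $r:=\rho+4\eps<1/\lceil q/2\rceil$. For $x\in V$ let
$Q_x=x+\{0,1\}^d$ be the \emph{cube} at $x$. By a \emph{face} of a cube we
always mean a subcube obtained by fixing three coordinates. Given $\chi$, a
cube is \emph{positive} if all its faces have bias greater than $r$, and
\emph{negative} if all its faces have bias less than $-r$. In either case it is
\emph{good}, and otherwise it is \emph{bad}. Put
\[
B=\{x\in V: Q_x\text{ is bad}\}.
\]
Badness depends only on the coloring of the cube. It is unaffected by
symmetries of the cube and by exchanging $\cE$ with $\cO$. Faces appear in the
definition so that two cubes with a common face cannot have opposite signs.
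Note that $Q_x$ and $Q_{x+z}$ have a common face whenever $z\in\{0,\pm1\}^d$
has at most three nonzero entries.

A balanced coloring has either many bad cubes or many cubes of each sign. In
Section~\ref{sec-clusters} we show that in the second case the two signs are
separated by planar clusters of large total weight. The main lemma, stated in
Section~\ref{sec-mainlemma}, says that bad cubes are rare. In
Section~\ref{sec-deduction} we use it to show that both cases are unlikely.

\subsection{Clusters}\label{sec-clusters}

Let $e_1,\dots,e_d$ be the standard basis vectors. Call a vertex $x$
\emph{blocked} if $Q_x$ is bad and at most one of $Q_{x+e_1},\dots,Q_{x+e_d}$
is good, and in that case set $\sigma(x)=0$. If $x$ is not blocked, then the
good cubes among $Q_x,Q_{x+e_1},\dots,Q_{x+e_d}$ have a common sign, since any
two of them share a face. Let $\sigma(x)\in\{\pm1\}$ be that sign.

\begin{claim}\label{claim-sign}
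Adjacent unblocked vertices have the same value of $\sigma$.
\end{claim}

\begin{proof}
Let the vertices be $x$ and $x+e_i$. There are $a,a'\in\{0,e_1,\dots,e_d\}$,
with $a'\ne e_i$, such that $Q_{x+a}$ and $Q_{x+e_i+a'}$ are good. The vector
$e_i+a'-a$ lies in $\{0,\pm1\}^d$ and has at most three nonzero entries, so
these two cubes share a face.
\end{proof}

For $1\le i\le d$, an \emph{$i$-plane} is a subset of $V$ obtained by fixing
all coordinates except $i$ and $i+1$ (indices are taken mod $d$). We view a
plane as the square grid $\{0,\dots,L-1\}^2$, ignoring the edges that wrap
around. A subset of a plane is \emph{$*$-connected} if it is connected when
diagonal steps are also allowed. A \emph{cluster} of a plane is a maximal
$*$-connected set of blocked vertices in that plane. Give a $*$-connected set
$\Gamma$ the \emph{weight}
\[
w(\Gamma)=\min\{|\Gamma|,L\}^2/L,
\]
and let $W$ be the sum, over all planes, of the weights of their clusters.

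The next claim is the familiar fact that boundaries in the plane are
$*$-connected. Its proof is the cycle-space argument (compare \cite{Timar}).

\begin{claim}\label{claim-separate}
If $x,y$ lie in a plane and $\sigma(x)\ne\sigma(y)$, then some cluster of the
plane meets every path from $x$ to $y$ in the plane.
\end{claim}

\begin{proof}
For a cluster $\Gamma$ and a walk $P$ in the plane, let $\Delta_\Gamma(P)$ be
the sum of the increments of $\sigma$ over those steps of $P$ that have an end
in $\Gamma$. By Claim~\ref{claim-sign}, a step that changes $\sigma$ has
exactly one blocked end. The blocked corners of a unit square all lie in one
cluster, so around the square $\Delta_\Gamma$ counts either all nonzero
increments or none, and in both cases it is zero. Unit squares generate all
cycles of the grid, so $\Delta_\Gamma(P)$ depends only on the ends of $P$. For
$P$ from $x$ to $y$ we have
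$\sum_\Gamma\Delta_\Gamma(P)=\sigma(y)-\sigma(x)\ne0$. Thus some $\Gamma$ has
$\Delta_\Gamma(P)\ne0$ for every such $P$.
\end{proof}

\begin{lemma}\label{lem-weight}
If at least $\eps n$ cubes are positive and at least $\eps n$ are negative,
then $W\ge\eps^2L^{d-1}$.
\end{lemma}

\begin{proof}
Define the \emph{shadow} of a cluster $\Gamma$ to be its whole plane if
$|\Gamma|\ge L$, and otherwise the set of vertices of the plane whose row and
column both meet $\Gamma$. The shadow has at most $Lw(\Gamma)$ vertices. If
$|\Gamma|<L$ then some row and some column miss $\Gamma$, so any two vertices
of the plane outside the shadow are joined by a path avoiding $\Gamma$. Hence
in Claim~\ref{claim-separate} one of $x,y$ lies in the shadow of the cluster.

Let $U_i$ be the union of the shadows of the clusters of all $i$-planes. Choose
$x,y\in V$ independently and uniformly, and for $0\le i\le d$ put
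$z_i=(y_1,\dots,y_i,x_{i+1},\dots,x_d)$. Each $z_i$ is uniform on $V$, and
$z_{i-1},z_i$ lie in a common $i$-plane. If $\sigma(x)\ne\sigma(y)$ then
$\sigma(z_{i-1})\ne\sigma(z_i)$ for some $i$, and then $z_{i-1}$ or $z_i$
belongs to $U_i$. Since $\sigma(x)$ is the sign of $Q_x$ whenever $Q_x$ is
good,
\[
2\eps^2\le\Pr\bigl(\sigma(x)\ne\sigma(y)\bigr)
\le\sum_{i=1}^d\frac{2|U_i|}{n}\le\frac{2LW}{n}.\qedhere
\]
\end{proof}

\subsection{The main lemma}\label{sec-mainlemma}

From now on $\chi$ is drawn from $\pi$, and
\[
\delta=d^{-2/3}.
\]
The lemma below is the only further fact about colorings that we need. It is
proved in Section~\ref{sec-lemma}.

\begin{lemma}\label{lem-main}
There is a constant $C$ such that for every $S\subseteq V$,
\[
\E\,e^{\delta|B\cap S|}\le e^{C|S|/d}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm-main} assuming the main lemma}
\label{sec-deduction}

The bias $b(V)$ is the average of the $b(Q_x)$, and $b(Q_x)$ is the average of
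the biases of the faces of $Q_x$. If at most $\eps n$ cubes are bad and at most
$\eps n$ are negative, it follows that $b(V)\ge(1-2\eps)r-2\eps>\rho$. The same
holds with the signs reversed, so Lemma~\ref{lem-weight} gives
\begin{equation}\label{eq-split}
\pi(\cC^{\rm bal})\le\Pr(|B|>\eps n)+\Pr(W\ge\eps^2L^{d-1}).
\end{equation}
By Markov's inequality and Lemma~\ref{lem-main} with $S=V$, the first term is
at most $\exp\{(C/d-\eps\delta)n\}=\exp\{-\Omega(\delta n)\}$.

For the second term, say that distinct $i$-planes $\Pi,\Pi'$ \emph{conflict} if
$\Pi+e_j=\Pi'+e_k$ for some $j,k\notin\{i,i+1\}$. Each $i$-plane conflicts with
fewer than $d^2$ others, so we can greedily divide the $i$-planes into $d^2$
families without conflicts. Doing so for every $i$ gives $d^3$ families in all.

Fix one such family $\cP$, consisting of $i$-planes, and a set $T$ of vertices
in its planes. The vertices $x+e_j$ with $x\in T$ and $j\notin\{i,i+1\}$ are
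distinct, so they form a set $S$ of size $(d-2)|T|$. If all of $T$ is blocked
then $|B\cap S|\ge(d-3)|T|$. By Lemma~\ref{lem-main} and Markov's inequality,
\begin{equation}\label{eq-blocked}
\Pr(\text{all of $T$ is blocked})\le e^{(C-\delta(d-3))|T|}\le p^{|T|},
\qquad\text{where } p=e^{-d^{1/3}/2}.
\end{equation}

Let $W_\cP$ be the total weight of the clusters of the planes in $\cP$. Then
\[
e^{W_\cP}=\sum_\cF\prod_{\Gamma\in\cF}\bigl(e^{w(\Gamma)}-1\bigr),
\]
where $\cF$ runs over all subsets of the set of these clusters. A fixed
collection $\cF$ of $*$-connected sets can appear in this sum only if its
members are disjoint and entirely blocked. By \eqref{eq-blocked} this has
probability at most $\prod_{\Gamma\in\cF}p^{|\Gamma|}$. So, with $\Gamma$ now
running over all $*$-connected subsets of planes in $\cP$,
\[
\E\,e^{W_\cP}\le\prod_\Gamma\Bigl(1+\bigl(e^{w(\Gamma)}-1\bigr)p^{|\Gamma|}\Bigr)
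\le\exp\Bigl\{\sum_\Gamma w(\Gamma)e^{w(\Gamma)}p^{|\Gamma|}\Bigr\}.
\]
A $*$-connected set of size $k$ is traced out by a walk of $2(k-1)$ steps
around a spanning tree, so there are at most $n\,64^k$ of them. Each has weight
at most $\min\{k^2/L,k\}$. The last sum is therefore at most
\[
\frac nL\sum_{k\ge1}k^2(64ep)^k=O(pL^{d-1}).
\]

If $W\ge\eps^2L^{d-1}$ then $W_\cP\ge\eps^2L^{d-1}/d^3$ for one of the $d^3$
families. Since $p=o(d^{-3})$ and $L^{d-1}\ge4^{d-1}$, Markov's inequality
gives
\[
\Pr(W\ge\eps^2L^{d-1})\le d^3\exp\bigl\{\bigl(O(p)-\eps^2/d^3\bigr)L^{d-1}\bigr\}
=\exp\{-\Omega(L^{d-1}/d^3)\}.
\]
With \eqref{eq-split}, this proves Theorem~\ref{thm-main}. \qed

\section{Proof of Lemma \ref{lem-main}}\label{sec-lemma}

Write $\Psi(S)=\E\,e^{\delta|B\cap S|}$. We first reduce to the case $S=V$,
and then to a single cube. The first step is a case of the chessboard estimate
\cite{FILS}, whose standard proof we include.

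\begin{claim}\label{claim-chess}
$\Psi(S)\le\Psi(V)^{|S|/n}$ for every $S\subseteq V$.
\end{claim}

\begin{proof}
Identify $S$ with the set of cubes $\{Q_x:x\in S\}$. For a coordinate $i$ and
$a\in\Z/L\Z$, let $\theta$ be the reflection $v_i\mapsto2a-v_i$. It fixes the
set $F=\{v:v_i\in\{a,a+L/2\}\}$ pointwise, and it exchanges the halves
$\{v:a\le v_i\le a+L/2\}$ and $\{v:a-L/2\le v_i\le a\}$, which meet in $F$.
Every edge lies within a half, and every cube lies within exactly one. Split
$S$ accordingly into $S_1$ and $S_2$, and put $S_j'=S_j\cup\theta S_j$.

Given $\chi|_F$, the colorings of the two halves are independent, and $\theta$
carries the law of one to the law of the other. So if
$h_j=\E\bigl(e^{\delta|B\cap S_j|}\bigm|\chi|_F\bigr)$, then
$\Psi(S)=\E\,h_1h_2$ and $\Psi(S_j')=\E\,h_j^2$. By Cauchy--Schwarz,
$\Psi(S)^2\le\Psi(S_1')\Psi(S_2')$. Also $|S_1'|+|S_2'|=2|S|$. Hence if $S$
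maximizes the ratio $\Psi(S)/\Psi(V)^{|S|/n}$, then so does $S_1'$.

Suppose the maximum exceeds $1$, and let $S$ attain it. Then $S$ is nonempty,
so it contains a product $J_1\times\dots\times J_d$ of nonempty cyclic
intervals. If $J_i=\{a,\dots,a+k-1\}$, reflect as above. The maximizer $S_1'$
contains the same product with $J_i$ replaced by an interval of length
$\min\{2k,L\}$. Repeating this shows that $V$ is a maximizer. But the ratio for
$V$ is $1$, a contradiction.
\end{proof}

Put $N=2^d$, $m=N/2$ and $\eta=\lfloor q/2\rfloor\lceil q/2\rceil$. Thus $\eta$
is the largest value of $|X||Y|$ for disjoint $X,Y\subseteq[q]$, and $\eta=2$
when $q=3$.

\begin{lemma}\label{lem-cube}
The cube $\{0,1\}^d$ has at most $\eta^me^{O(N/d)}$ proper $q$-colorings, and
it is bad in at most $\eta^me^{-\delta N}$ of them.
\end{lemma}

Let us see that this finishes the proof. Give a proper coloring of the cube
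weight $e^{\delta N}$ if it is bad and weight $1$ otherwise. By
Lemma~\ref{lem-cube} the total weight $Z$ is at most $\eta^me^{CN/d}$ for some
constant $C$. Divide $V$ into $N$ classes $V_a$, $a\in\{0,1\}^d$, by the
parities of the coordinates. For each $a$ the $n/N$ cubes $Q_x$ with $x\in V_a$
partition $V$. Ignoring the edges between them gives
\[
\E\,e^{\delta N|B\cap V_a|}\le Z^{n/N}/|\cC_q|\le e^{Cn/d}.
\]
Here we used $|\cC_q|\ge\eta^{n/2}$, which follows by reserving
$\lfloor q/2\rfloor$ colors for $\cE$ and the others for $\cO$. By H\"older's
inequality,
\[
\Psi(V)\le\prod_a\bigl(\E\,e^{\delta N|B\cap V_a|}\bigr)^{1/N}\le e^{Cn/d},
\]
and Claim~\ref{claim-chess} yields Lemma~\ref{lem-main}.

\medskip

It remains to prove Lemma~\ref{lem-cube}. From here on the graph is
$\{0,1\}^d$, colorings are proper colorings of this graph, and $\cE,\cO$ are
its two sides, each of size $m$. We write $\partial v$ for the neighborhood of
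$v$, and $\partial A=\bigcup_{v\in A}\partial v$. These are the two
inequalities that we quote.

\begin{itemize}
\item \emph{Finner's inequality} \cite{Finner}, the weighted form of Shearer's
lemma. Let $D_1,\dots,D_k$ be subsets of a finite set $D$ that cover each
element exactly $d$ times, and let $g_j:[q]^{D_j}\to[0,\infty)$. Then
\begin{equation}\label{eq-finner}
\sum_{\xi\in[q]^D}\prod_jg_j(\xi|_{D_j})
\le\prod_j\Bigl(\sum_{\zeta\in[q]^{D_j}}g_j(\zeta)^d\Bigr)^{1/d}.
\end{equation}

\item \emph{Vertex isoperimetry}, in a weak form of Harper's theorem that has a
short inductive proof \cite[Section 2]{CEK}. A subset of $\{0,1\}^k$ of density
$\alpha$ has at least $\alpha(1-\alpha)2^k/\sqrt k$ neighbors outside itself.
Deleting the last coordinate identifies both $\cE$ and $\cO$ with
$\{0,1\}^{d-1}$, and for $A\subseteq\cE$ it identifies $\partial A$ with $A$
together with its neighbors. So
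\begin{equation}\label{eq-iso}
|\partial A|-|A|\ge|A|\,(1-|A|/m)/\sqrt d\qquad\text{for all }A\subseteq\cE.
\end{equation}
\end{itemize}

We attach to each coloring $\chi$ a system of \emph{lists}
$\Lambda_v\subseteq[q]$. For odd $v$, let $\Lambda_v$ be the set of colors that
do not appear on $\partial v$. For even $u$, let
$\Lambda_u=[q]\setminus\bigcup_{v\in\partial u}\Lambda_v$. Every vertex has its
own color in its list, and adjacent vertices have disjoint lists. We will show
that almost all colorings produce one of a small number of list systems, and
that each system admits few bad colorings. The three claims below adapt,
respectively, the entropy bound of Kahn \cite{Kahn} and Galvin and Tetali
\cite{GT}, the sparse sampling of Sapozhenko \cite{Sap} (compare the sparse
exposure of \cite{HP}), and the ideal edges of \cite{EG}.

Call an odd vertex $v$ \emph{lopsided} if some color appears on $\partial v$ at
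least once but fewer than $d/(2q)$ times. Let $\ell(\chi)$ be the number of
lopsided vertices.

\begin{claim}\label{claim-lopsided}
$\sum_\chi e^{\ell(\chi)/(8q)}\le\eta^me^{O(N/d)}$.
\end{claim}

\begin{proof}
For odd $v$ and $\zeta\in[q]^{\partial v}$, let $g_v(\zeta)$ be the number of
colors missing from $\zeta$, multiplied by $e^{1/(8q)}$ if $\zeta$ makes $v$
lopsided. The sum in the claim equals
$\sum_{\xi\in[q]^\cE}\prod_{v\in\cO}g_v(\xi|_{\partial v})$.

Fix a nonempty $X\subseteq[q]$. In a uniform element of $X^{\partial v}$, the
number of appearances of a given color of $X$ is binomial with mean at least
$d/q$. By Chernoff's bound it is less than $d/(2q)$ with probability at most
$e^{-d/(8q)}$. So of the at most $|X|^d$ assignments $\zeta$ with image $X$, at
most $qe^{-d/(8q)}|X|^d$ make $v$ lopsided. Hence
\[
\sum_\zeta g_v(\zeta)^d\le\sum_X(q-|X|)^d|X|^d(1+q)\le2^q(1+q)\eta^d,
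\]
and \eqref{eq-finner}, applied to the $m$ sets $\partial v\subseteq\cE$, gives
the claim.
\end{proof}

\begin{claim}\label{claim-few}
The colorings with $\ell(\chi)\le16q\delta N$ produce at most
$e^{O(\delta N\log d)}$ list systems.
\end{claim}

\begin{proof}
Given such a $\chi$, form a set $R\subseteq\cE$ as follows. First include each
even vertex independently with probability $\delta$. Then, for each odd $v$ and
each color that appears on $\partial v$ but on none of the sampled neighbors of
$v$, add one neighbor of $v$ with that color. The expected size of $R$ is at
most
\[
\delta m+q\,\ell(\chi)+qm(1-\delta)^{d/(2q)}=O(\delta N),
\]
since $\delta d=d^{1/3}$. So some outcome has $|R|=O(\delta N)$. For every odd
$v$ the same colors appear on $\partial v\cap R$ as on $\partial v$, so $R$ and
$\chi|_R$ determine all the lists. The number of choices for this pair is at
most $\sum_{k\le O(\delta N)}\binom mkq^k=e^{O(\delta N\log d)}$.
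\end{proof}

\begin{claim}\label{claim-bad}
Each list system is produced by at most $\eta^m\exp\{-\Omega(Nd^{-3/5})\}$ bad
colorings.
\end{claim}

\begin{proof}
Every edge $uv$ has $|\Lambda_u||\Lambda_v|\le\eta$. Call it \emph{tight} if
equality holds, that is, if its two lists partition $[q]$ into parts of sizes
$\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. Let $sd$ be the number of edges,
out of $md$, that are not tight. The number of ways to choose a color from
every list is
\begin{equation}\label{eq-product}
\prod_v|\Lambda_v|=\prod_{\text{edges }uv}\bigl(|\Lambda_u||\Lambda_v|\bigr)^{1/d}
\le\eta^m(1-1/\eta)^s.
\end{equation}
This proves the claim if $s\ge Nd^{-3/5}$, so assume that $s<Nd^{-3/5}$.

By pigeonhole there is a partition $(X,Y)$ of $[q]$ such that at least
$2^{-q}(m-s)d$ tight edges have list $X$ at the even end and $Y$ at the odd
end. The rest of the argument is symmetric in $\cE$ and $\cO$, so we may assume
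that $|Y|=\lfloor q/2\rfloor$. Let $A=\{u\in\cE:\Lambda_u=X\}$. Then
$|A|\ge2^{-q}(m-s)=\Omega(m)$.

If $v\in\partial A$ then $\Lambda_v\subseteq Y$. So a tight edge $uv$ with
$v\in\partial A$ must have $\Lambda_v=Y$ and $u\in A$. Thus none of the
$d(|\partial A|-|A|)$ edges between $\partial A$ and $\cE\setminus A$ is tight,
and
\[
|\partial A|-|A|\le s=o(m/\sqrt d).
\]
Since $|A|=\Omega(m)$, \eqref{eq-iso} now gives $|A|=(1-o(1))m$. Moreover at
least $d(|A|-s)$ tight edges leave $A$, so at least $|A|-s$ odd vertices have
list $Y$. In short, apart from $o(N)$ exceptions, even vertices have list $X$
and odd vertices have list $Y$.

Choose a color uniformly and independently from each list. A face has $N/8$
vertices, so the expected bias of every face is $1/|X|+o(1)$ if $0\in X$, and
$-1/|Y|+o(1)$ if $0\in Y$. Recall that $r<1/\lceil q/2\rceil$. By Hoeffding's
inequality and a union bound over the $8\binom d3$ faces, the resulting
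coloring is bad with probability $e^{-\Omega(N)}$. By \eqref{eq-product} there
are at most $\eta^me^{-\Omega(N)}$ bad choices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cube}]
Claim~\ref{claim-lopsided} gives the first assertion. It also shows that at
most $\eta^m\exp\{O(N/d)-2\delta N\}$ colorings have $\ell(\chi)>16q\delta N$.
By Claims~\ref{claim-few} and~\ref{claim-bad}, at most
\[
\eta^m\exp\{O(\delta N\log d)-\Omega(Nd^{-3/5})\}
\]
of the other colorings are bad. Since $1/d=o(\delta)$ and
$\delta\log d=o(d^{-3/5})$, each of these two bounds is at most
$\frac12\eta^me^{-\delta N}$.
\end{proof}

\end{document}
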